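\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\def\p{\partial}
\def\R{\mathbb R}
\def\ve{\varepsilon}
\def\M{\mathcal M}

\begin{document}

\title{Chemotaxis systems with singular sensitivity and logistic source: Extinction, infinite-time blow-up, and the critical dimension for persistence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the long time behavior of the chemotaxis system
\begin{equation}
\begin{cases}
u_t=\Delta u-\chi\nabla\cdot(\frac uw\nabla w)+au-bu^k,\quad &x\in\Omega\cr
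0=\Delta w-\mu w+\nu u, &x\in\Omega\cr
\frac{\p u}{\p n}=\frac{\p w}{\p n}=0, &x\in\p\Omega,
\end{cases}
\end{equation}
and of its two-species Lotka-Volterra counterpart. Here $\Omega\subset\R^N$ is a smooth bounded domain, $\chi,a,b,\mu,\nu>0$, and $k\ge2$ is an integer. It has been an open question whether global positive solutions are always bounded and whether their mass always persists. We show that both answers are negative for every $N\ge3$ and every $k$, however large $b$ is. Let $\Omega$ be a ball of radius $R$, with $\mu R^2$ small and $\chi\mu R^2$ large, and let $a\le(\frac13-\theta)\chi\mu$, where $\theta>0$ is fixed. For a nonempty open set of radial initial functions the solution is global, its total mass tends to zero exponentially, and its maximum over time windows of fixed length tends to infinity at least exponentially. Thus the known sufficient condition for persistence, $a>\mu(\chi-1)$, is optimal up to a factor $3$ as $\chi\to\infty$. The dimension restriction is sharp: for $N\le2$ and quadratic kinetics we prove boundedness and pointwise persistence of the total population, for one or two species, with no condition on the coefficients or on the size of the data.
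\end{abstract}

\section{Introduction and Main Results}

In the models of Keller and Segel, organisms move up the gradient of a chemical which they secrete. If they perceive the chemical according to the Weber-Fechner law, their velocity is proportional to the gradient of the logarithm of its concentration. For two competing species this leads to the system
\begin{equation}\label{two}
\begin{cases}
u_t=\Delta u-\chi_1\nabla\cdot(\frac uw\nabla w)+u(a_1-b_1u-c_1v),\quad &x\in\Omega\cr
v_t=\Delta v-\chi_2\nabla\cdot(\frac vw\nabla w)+v(a_2-b_2v-c_2u), &x\in\Omega\cr
0=\Delta w-\mu w+\nu u+\lambda v, &x\in\Omega\cr
\frac{\p u}{\p n}=\frac{\p v}{\p n}=\frac{\p w}{\p n}=0, &x\in\p\Omega,
\end{cases}
\end{equation}
studied by Kurt and Shen \cite{KS3}. Here $\Omega\subset\R^N$ is a smooth bounded domain and all coefficients are positive constants. When $v\equiv0$, \eqref{two} is the case $k=2$ of
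\begin{equation}\label{one}
\begin{cases}
u_t=\Delta u-\chi\nabla\cdot(\frac uw\nabla w)+au-bu^k,\quad &x\in\Omega\cr
0=\Delta w-\mu w+\nu u, &x\in\Omega\cr
\frac{\p u}{\p n}=\frac{\p w}{\p n}=0, &x\in\p\Omega.
\end{cases}
\end{equation}

The source in \eqref{one} makes small densities grow and large densities decay, and no individual leaves $\Omega$. One may therefore expect the population to survive and to stay bounded. For regular sensitivities there is much evidence for this. With $\frac\chi w$ replaced by a constant, solutions are bounded if $N\le2$ or if the damping is strong enough \cite{TeW}. Tao and Winkler \cite{TaW} proved persistence of mass in the fully parabolic model with constant sensitivity; see \cite{CRS} for recent persistence results with bounded sensitivities. Large densities can occur when diffusion is slow \cite{Lan,Win}, but these results describe transient growth.

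For the singular sensitivity, the following is known. Without the source, solutions are global and bounded for all $\chi$ if $N=2$ \cite{FS}, while radial solutions can blow up in finite time if $N\ge3$ and $\chi>\frac{2N}{N-2}$ \cite{NS}. With the source and $N=k=2$, Fujie, Winkler and Yokota \cite{FWY} proved that all solutions are global (see \cite{AOTYM} for the fully parabolic model), and that they are bounded if
\begin{equation}\label{fwy}
a>\begin{cases}\frac{\mu\chi^2}4&\text{for }0<\chi\le2,\cr \mu(\chi-1)&\text{for }\chi>2.\end{cases}
\end{equation}
Kurt and Shen \cite[Proposition 1.2, Theorem 1.2]{KS1} showed in every dimension that \eqref{fwy} keeps $\int_\Omega u$ away from zero. They also showed, extending \cite{Zha}, that for $k>2$ all solutions are global, and bounded under \eqref{fwy}. For $k=2$, and for \eqref{two}, they obtained global existence, boundedness and pointwise persistence of the total population when the growth rates exceed a threshold depending on the sensitivities and the initial population is not too small \cite{KS1,KS2,KS3}.

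Each of these boundedness and persistence theorems for \eqref{two} and \eqref{one} assumes a lower bound on the growth rates. Whether every global solution is bounded is listed among the central questions in \cite{KS2,KS3}, and \cite[Section 1]{KS2} asks whether boundedness and mass persistence remain true without the extra assumptions. The aim of this paper is to answer these questions. We show that the answer is no if $N\ge3$, and that for quadratic kinetics it is yes if $N\le2$.

We use the following local theory; see \cite[Lemma 2.2]{FWY}, \cite[Proposition 1.1]{KS1} and \cite[Proposition 1.1]{KS3}.

\begin{proposition}[Local existence]\label{local}
For $0\le u_0\in C^0(\bar\Omega)$ with $u_0\not\equiv0$, \eqref{one} has a unique positive classical solution with $u(0,\cdot)=u_0$ on a maximal interval $(0,T_{\max})$. If $T_{\max}<\infty$, then $u$ or $1/w$ is unbounded on $(0,T_{\max})\times\Omega$. The same holds for \eqref{two} and continuous $u_0,v_0\ge0$, with $u+v$ in place of $u$.
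\end{proposition}

By parabolic regularity, the solution of \eqref{one} is smooth for $t>0$. For each such $t$, $u(t,\cdot)\in C^4(\bar\Omega)$ depends continuously on the positive function $u_0\in C^0(\bar\Omega)$. We also need the following auxiliary fact, which for $k>2$ is contained in \cite{KS1}.

\begin{proposition}\label{global}
Let $N\ge3$, let $k\ge2$ be an integer, and let $\Omega$ be a ball. If $u_0\in C^0(\bar\Omega)$ is positive and radial, then the solution of \eqref{one} is global.
\end{proposition}

\subsection{Notations and assumptions}

Throughout, $k\ge2$ is an integer, $B_R=\{x\in\R^N\,|\,|x|<R\}$, and $C^0_{\rm rad}(\bar B_R)$ is the space of continuous radial functions. For radial functions we write $u(t,r)$, where $r=|x|$. Let
\begin{equation}\label{Theta}
\Theta(y)=3\sin\big(\tfrac13\arcsin y\big),\qquad 0\le y\le1.
\end{equation}
This function increases from $0$ to $\frac32$ and satisfies
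\begin{equation}\label{Theta2}
\Theta-\tfrac4{27}\Theta^3=y,\qquad \big(y-\tfrac23\Theta\big)\Theta'=\tfrac13\Theta,\qquad \Theta(y)=y+\tfrac4{27}y^3+O(y^5).
\end{equation}
Given $\theta,\kappa_*>0$, we consider the following assumption.

\medskip
\noindent{\bf (H)}\quad $\Omega=B_R$,\quad $\mu R^2\le\kappa_*$,\quad $\chi\mu R^2\ge\kappa_*^{-1}$,\quad and\quad $0<a\le(\frac13-\theta)\chi\mu$.
\medskip

The coefficients $b$ and $\nu$ do not appear in {\bf (H)}. For any given $a,b,\mu,\nu>0$ and $R\le\sqrt{\kappa_*/\mu}$, it holds for all large $\chi$.

\subsection{Main results and remarks}

The first theorem says that chemotaxis can drive the whole population to extinction.

\begin{theorem}[Extinction]\label{thm1}
Let $N\ge3$ and $0<\theta\le\frac1{10}$. There is $\kappa_*=\kappa_*(N,k,\theta)>0$ such that, under {\bf (H)}, there is a nonempty open set $\mathcal O\subset C^0_{\rm rad}(\bar\Omega)$ of positive functions with the following properties. For every $u_0\in\mathcal O$ the solution of \eqref{one} is global, and for some $C>0$ and all $t\ge0$,
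\begin{equation}\label{rate}
C^{-1}e^{-\frac\theta2\chi\mu t}\le e^{(\frac{\chi\mu}3-a)t}\int_\Omega u(t,x)\,dx\le Ce^{\frac\theta2\chi\mu t}
\end{equation}
and
\begin{equation}\label{pointwise}
u(t,x)+w(t,x)\le C|x|^{-N}e^{-\frac\theta2\chi\mu t}\qquad\forall\,x\in\bar\Omega\setminus\{0\}.
\end{equation}
In particular, $\int_\Omega u(t,x)dx\le Ce^{-\frac\theta2\chi\mu t}$. Moreover, for all large $t$,
\begin{equation}\label{profile}
\Big|\frac1{|\Omega|\,u(t,R)}\int_{r<|x|<R}u(t,x)\,dx-\Theta\Big(1-\frac{r^N}{R^N}\Big)\Big|\le\theta\qquad\forall\,r\in[\theta^{1/N}R,R].
\end{equation}
\end{theorem}

The second theorem says that the same solutions are unbounded.

\begin{theorem}[Infinite-time blow-up]\label{thm2}
In the setting of Theorem \ref{thm1}, for every $u_0\in\mathcal O$ there are $L,C>0$ such that
\[
\max_{t\le t'\le t+L}\|u(t',\cdot)\|_\infty\ge C^{-1}\exp\Big(\frac{\theta\chi\mu\,t}{4N(k-1)}\Big)\qquad\forall\,t\ge0.
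\]
\end{theorem}

\begin{remark}
\begin{itemize}
\item[(1)] For large $\chi$ and small balls, every solution persists in mass if $a>\mu(\chi-1)$, while an open set of radial solutions dies out if $a\le(\frac13-\theta)\chi\mu$. So \eqref{fwy} cannot be dropped, and it has the correct order in $\chi$. For $k\ge3$ the same two conditions give boundedness and infinite-time blow-up, respectively. No choice of $b$ and $k$ guarantees boundedness for all $\chi$.

\item[(2)] The set $\mathcal O$ contains all small positive multiples of one smooth positive function. Such populations die out although the source is positive at all small densities.

\item[(3)] The mechanism is as follows. The velocity $\chi\nabla w/w$ does not change when $u$ is multiplied by a constant, so aggregation does not weaken as the population declines. Individuals keep moving into a small crowded core, where they die. Outside the core, \eqref{one} is close to a Burgers equation whose solution $e^{-t/3}\Theta(y)$ describes this steady drain.

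\item[(4)] We do not determine the exact threshold between $\frac13\chi\mu$ and $\mu(\chi-1)$, and we do not treat large balls or nonradial perturbations. Theorem \ref{thm2} allows $\|u(t,\cdot)\|_\infty$ to oscillate within a time window.
\end{itemize}
\end{remark}

These theorems carry over to \eqref{two}, so a condition on the growth rates is indispensable in the boundedness and persistence results of \cite{KS3}.

\begin{corollary}\label{cor}
Let $N\ge3$, let $\theta,\kappa_*$ be as in Theorem \ref{thm1} with $k=2$, and assume {\bf (H)} with $(\chi,a)=(\chi_1,a_1)$. Then \eqref{two} has global classical solutions with $u>0$, $v\ge0$,
\[
\lim_{t\to\infty}\int_\Omega(u+v)=0\qquad\text{and}\qquad\limsup_{t\to\infty}\|u+v\|_\infty=\infty.
\]
If $\chi_1=\chi_2$, $a_1=a_2$ and $(b_1-c_2)(b_2-c_1)>0$, there are such solutions with both $u>0$ and $v>0$.
\end{corollary}

The last theorem shows that $N=3$ is the first dimension in which this can happen.

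\begin{theorem}[Boundedness and persistence for $N\le2$]\label{thm3}
Let $N\le2$, let $\Omega$ be any smooth bounded domain, and let the coefficients of \eqref{two} be any positive constants. There are $m^*,M^*>0$ such that for all continuous $u_0,v_0\ge0$ with $u_0+v_0\not\equiv0$, the solution is global and
\[
m^*\le\liminf_{t\to\infty}\inf_\Omega(u+v)\le\limsup_{t\to\infty}\sup_\Omega(u+v)\le M^*.
\]
\end{theorem}

Taking $v_0\equiv0$ removes \eqref{fwy} from the boundedness theorem of \cite{FWY}.

\begin{remark}
The proof of Theorem \ref{thm1} requires no description of the core. It rests on a moment inequality which shows that mass cannot be stored near the origin, on a boundary estimate which is uniform as the diffusion vanishes, and on a Liouville theorem for the limit equation.

Several tools come from earlier work. The accumulated mass and the limiting signal equation go back to J\"ager and Luckhaus \cite{JL}. Moment arguments for the singular sensitivity appear in \cite{NS}, and vanishing diffusion limits of logistic chemotaxis models in \cite{Lan,Win}. Generalized characteristics are due to Dafermos \cite{Daf}. Deducing uniform estimates from a Liouville theorem is a familiar strategy, see for example \cite{MZ}. Lemma \ref{planar} adapts the observation of Fujie and Senba \cite{FS} that in the plane concentration of mass makes the signal large.
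\end{remark}

Section 2 contains preliminary lemmas and a rescaling of \eqref{one}. Section 3 gives estimates for solutions close to the profile $\Theta$, and Section 4 gives the Liouville theorem. Theorems \ref{thm1} and \ref{thm2} and Corollary \ref{cor} are proved in Section 5, Theorem \ref{thm3} in Section 6, and Proposition \ref{global} in the Appendix.

\section{Preliminary lemmas}

We first recall some standard linear facts. The lower bounds in (1) follow from the Gaussian lower bound for the Neumann heat kernel \cite{CK}. Part (2) consists of the local maximum estimate and the Harnack inequality \cite{AS,LSU}, extended to the boundary by reflection.

\begin{lemma}\label{linear}
\begin{itemize}
\item[(1)] Let $G$ be the Neumann Green function of $-\Delta+\mu$ in $\Omega$. If $N\ge3$, then $G(x,x')\ge C^{-1}|x-x'|^{2-N}$. If $N=2$, then $G(x,x')\ge C^{-1}(1+\ln_+\frac1{|x-x'|})$ and $|\nabla_xG(x,x')|\le C|x-x'|^{-1}$.
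\item[(2)] Let $f\ge0$ solve $f_t=\nabla\cdot(\nabla f-f\mathbf B)+cf$ on $(t_0,t_1)\times\Omega$ with no flux through $\p\Omega$. Suppose that $c$, $\|f(t)\|_{L^1}$ and $\|\mathbf B(t)\|_{L^{2N+2}}$ are bounded above by $K$. Then $f\le C(\Omega,K,\tau)$ for $t\ge t_0+\tau$ and any $\tau>0$. If also $|\mathbf B|,|c|\le K$, then $\inf_\Omega f(t+1)\ge C(\Omega,K)^{-1}\int_\Omega f(t)$ for $t_0+1<t<t_1-1$.
\end{itemize}
\end{lemma}

From here to the end of Section 5, $N\ge3$, $\Omega=B_R$, and $(u,w)$ solves \eqref{one} with a positive radial initial function. Put $V=-w_r/w$.

\begin{lemma}\label{Vlemma}
We have $-\frac{\mu r^2}N\le rV\le N-2+R\sqrt\mu$.
\end{lemma}

\begin{proof}
The equation for $w$ gives
\[
V_r+\frac{N-1}rV=V^2+\frac{\nu u}w-\mu,\qquad V(t,0)=V(t,R)=0.
\]
Hence $(r^{N-1}V)_r\ge-\mu r^{N-1}$, which gives the lower bound. Also $r(rV)_r\ge(rV)^2-(N-2)rV-\mu R^2$. If $rV$ exceeded $N-2+R\sqrt\mu$ at some point, it would therefore increase from there on, contradicting $V(t,R)=0$.
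\end{proof}

\begin{lemma}\label{moser}
There is $C=C(N,\chi,\mu R^2,aR^2)$ such that for $x\ne0$ and $0\le t<T_{\max}$,
\[
u(t,x)\le C|x|^{-N}\sup_{(t-R^2)_+\le t'\le t}\int_{\Omega\cap B_{2|x|}}u(t',\cdot)+C\mathbf 1_{\{t\le R^2\}}\|u_0\|_\infty.
\]
\end{lemma}

\begin{proof}
We have $u_t\le\nabla\cdot(\nabla u-u\mathbf B)+au$ with $\mathbf B=\chi\nabla w/w$. By Lemma \ref{Vlemma}, $|\mathbf B|\le C/|x|$ on the ball of radius $|x|/2$ about $x$. After scaling lengths by $|x|$ and time by $|x|^2$, the coefficients are bounded uniformly in $x$. The assertion is then the local $L^1$-$L^\infty$ estimate for nonnegative subsolutions \cite{AS,LSU}, taken up to $\p\Omega$, and up to the initial time if $t\le|x|^2$.
\end{proof}

Next, we rescale. Let
\[
s=\frac{r^N}{R^N},\quad y=1-s,\quad A=N^2s^{2-\frac2N},\qquad\sigma=\mu R^2,\quad\ve=\frac1{\chi\mu R^2},\quad\alpha=\frac a{\chi\mu}.
\]
Thus $y=0$ is the boundary of the ball and $y=1$ is its center. Define
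\[
\rho(\chi\mu t,y)=\Big(\frac b{\chi\mu}\Big)^{\frac1{k-1}}u(t,r),\qquad W(\chi\mu t,y)=\Big(\frac b{\chi\mu}\Big)^{\frac1{k-1}}\frac\mu\nu\,w(t,r),\qquad g=\frac{AW_y}{\sigma W}.
\]
The rescaled time is again denoted by $t$. Since $\Delta=R^{-2}\p_y(A\p_y)$ on radial functions, \eqref{one} becomes
\begin{equation}\label{scaled}
\begin{cases}
\rho_t=\ve(A\rho_y)_y-(g\rho)_y+\alpha\rho-\rho^k,\cr
(gW)_y=W-\rho,\qquad AW_y=\sigma gW,\cr
\rho_y(t,0)=g(t,0)=0.
\end{cases}
\end{equation}
We have $rV=N\sigma sg/A$, so $g=O(s)$ as $s\to0$ for each $t$. Consequently
\[
m(t):=\int_0^1\rho\,dy=\int_0^1W\,dy,\qquad m'=\alpha m-\int_0^1\rho^k\,dy.
\]
By Lemma \ref{moser}, there is $C_*=C_*(N,\ve,\sigma,\alpha)\ge1$ such that
\begin{equation}\label{moser2}
\rho(t,y)\le\frac{C_*}s\sup_{(t-1/\ve)_+\le t'\le t}m(t')+C_*\mathbf 1_{\{t\le1/\ve\}}\|\rho(0,\cdot)\|_\infty.
\end{equation}

\begin{lemma}\label{elliptic}
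For $0\le y<1$,
\[
-s\le g\le1,\qquad\frac{\sigma g}A\le\frac{N-2+\sqrt\sigma}{Ns},\qquad|W-m|\le\frac{\sigma m}s,\qquad\Big|g-y+\frac1m\int_0^y\rho\Big|\le\frac{2\sigma}s.
\]
\end{lemma}

\begin{proof}
The bound $g\ge-s$ and the second assertion restate Lemma \ref{Vlemma}. Moreover,
\begin{equation}\label{gy}
g_y=1-\frac\rho W-\frac{\sigma g^2}A\le1,
\end{equation}
so $g\le y$. Since $gW=\int_0^yW-\int_0^y\rho$, we have $|gW|\le m$. Hence
\[
|W(t,y)-W(t,0)|\le\sigma m\int_0^y\frac{dy'}{A(y')}\le\frac{\sigma m\,s^{\frac2N-1}}{N(N-2)}.
\]
Integration over $(0,1)$ gives $|m-W(t,0)|\le\sigma m/2$, and the third assertion follows. The last one follows from the third, from $|g|\le1$, and from the identity
\[
gm-ym+\int_0^y\rho=g(m-W)+\int_0^y(W-m).\qedhere
\]
\end{proof}

The following lemma is the only information about the core that we need. Let
\[
X(t)=\int_0^1\rho\,s^{\frac3{2N}}ds,\qquad Y(t)=\int_0^1\rho\,s^{-\frac1{2N}}ds.
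\]
Then $X\le m\le Y$, and
\begin{equation}\label{core}
\int_{\{s<s_0\}}\rho\,ds\le s_0^{\frac1{2N}}Y\qquad\forall\,s_0>0.
\end{equation}

\begin{lemma}\label{moment}
There are $c_0,C_0,\ve_0>0$, depending only on $N$, such that $X'\le-c_0Y+C_0m$ whenever $\ve\le\ve_0$, $\sigma\le\frac1{16}$ and $\alpha\le1$.
\end{lemma}

\begin{proof}
We work in the variable $s$, so that $\rho=W+(gW)_s$ and $W_s=-\sigma gW/A$. Let $\psi=s^{3/(2N)}$. Then $A\psi'=\frac{3N}2s^{1-1/(2N)}$. Integrating by parts and dropping a negative boundary term at $s=1$, we get
\begin{equation}\label{mom1}
X'\le\tfrac{3N}2\ve Y-\int_0^1\rho g\psi'+m.
\end{equation}
Put
\[
D_0=\int_0^1Ws^{-\frac5{2N}},\qquad D_1=\int_0^1gWs^{-1-\frac1{2N}},\qquad D_2=\int_0^1g^2Ws^{-2+\frac3{2N}}.
\]
These are finite because $N\ge3$ and $g=O(s)$, and $|D_1|\le\frac12(D_0+D_2)$. Since $g(gW)_s=\frac12(g^2W)_s+\frac12g^2W_s$ and $-\psi''=\frac{N-3/2}{Ns}\psi'$, Lemma \ref{elliptic} yields
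\begin{equation}\label{mom2}
\int_0^1\rho g\psi'=\int_0^1Wg\psi'+\frac12\int_0^1g^2W\Big(-\psi''-\frac{\sigma g}A\psi'\Big)\ge-m+\frac3{16N^2}D_2.
\end{equation}
Two more integrations by parts give
\[
Y=\int_0^1Ws^{-\frac1{2N}}+\frac{D_1}{2N}\le D_0+\frac{|D_1|}{2N},\qquad\Big(1-\frac5{2N}\Big)D_0=W|_{s=1}+\frac\sigma{N^2}D_1.
\]
The second identity implies $\frac16D_0\le2m+\frac1{18}(D_0+D_2)$. Hence $Y\le C(m+D_2)$. The lemma now follows from \eqref{mom1} and \eqref{mom2}.
\end{proof}

\section{Estimates for solutions close to the profile}

In this section we fix $\theta\in(0,\frac1{10}]$, and $C$ denotes constants depending only on $N$ and $k$. Put
\[
p(t)=\rho(t,0),\quad U=\frac\rho p,\quad S=\int_0^yU,\quad q(t)=U_{yy}(t,0),\quad\omega=\frac pW,\quad\Lambda(t)=\alpha-\frac{p'}p.
\]
By \eqref{scaled} and \eqref{gy},
\begin{gather}
U_t=\ve(AU_y)_y-(gU)_y+\Lambda U-p^{k-1}U^k,\qquad U(t,0)=1,\quad U_y(t,0)=0,\label{Ueq}\\
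S_t=\ve AS_{yy}-gS_y+\Lambda S-\int_0^y\rho^{k-1}U,\label{Seq}\\
g_y=1-\omega U-\sigma g^2/A,\qquad\omega_y=-\sigma g\omega/A.\label{geq}
\end{gather}
In particular $g_{yy}(t,0)=0$. Evaluating \eqref{Ueq} and its first $y$-derivative at $y=0$, we find
\begin{equation}\label{bdry}
\Lambda=1-\omega(t,0)-\ve N^2q+p^{k-1},\qquad U_{yyy}(t,0)=\big(4-\tfrac4N\big)q.
\end{equation}

We now describe the initial functions. Fix a smooth cutoff $\varphi\ge0$ which equals $1$ near $0$ and vanishes on $[1,\infty)$. For small $d>0$ let
\[
U_d(y)=\Theta'(y)+\tfrac4{27}\big(4-\tfrac4N\big)y^3\varphi(y/d),\qquad0\le y\le1-d.
\]
Extend $U_d$ smoothly to $[0,1]$ so that $0<U_d\le\Theta'$ on $[1-d,1)$ and $U_d$ is constant near $1$. Then
\begin{equation}\label{Ud}
U_d(0)=1,\quad U_d'(0)=0,\quad U_d''(0)=\tfrac89,\quad U_d'''(0)=\big(4-\tfrac4N\big)U_d''(0),
\end{equation}
and $U_d\to\Theta'$ in $L^1(0,1)$ as $d\to0$. There is $K_0=K_0(N)$ such that $|U_d'''|<K_0$ on $[0,\frac12]$ for all small $d$.

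\begin{definition}
Let $\kappa>0$. A solution is {\it $\kappa$-admissible} if $\ve,\sigma\le\kappa$, $0<\alpha\le\frac13-\theta$, $u\in C([0,\infty);C^4(\bar\Omega))$, and the following hold at $t=0$:
\begin{equation}\label{adm}
\begin{gathered}
\|U-\Theta'\|_{L^1(0,1)}+|q-\tfrac89|<\kappa,\qquad\|\rho\|_\infty<\ve^3/C_*,\\
\max_{[0,1/2]}|\p_y^3U|<K_0,\qquad\max_{[0,1/2]}|\p_y^4U|<1/\ve.
\end{gathered}
\end{equation}
\end{definition}

We study such solutions on an interval $[0,t^*]$ on which
\begin{equation}\label{B}
\max_{0\le y\le1-\delta}|S(t,y)-\Theta(y)|\le\eta\qquad\text{and}\qquad|q(t)-\tfrac89|\le\tfrac49.
\end{equation}
The constants $\delta$, $\eta$ and $\kappa$ will be chosen in this order. They depend only on $N,k,\theta$.

\subsection{Estimates for the mass}

\begin{lemma}\label{mass}
There are $C_1=C_1(N)$ and $\delta=\delta(N,\theta)\in(0,\theta]$, with $C_1\delta^{1/(2N)}\le\theta/4$, such that the following holds for $\eta\le\theta/8$ and small $\kappa$. If a $\kappa$-admissible solution satisfies \eqref{B} on $[0,t^*]$, then on this interval
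\begin{gather}
\frac pm\le\frac23+\frac\theta8<\frac7{10},\qquad\max_{0\le y\le1/2}\Big|\omega-\frac pm\Big|+\Big|\Lambda-1+\frac pm\Big|\le C\kappa,\label{m1}\\
\frac13-\frac\theta2\le\Lambda\le2,\qquad-2\le\frac{p'}p\le-\frac\theta2,\label{m2}\\
m\le C_1p,\qquad\int_{(t-1)_+}^t\frac Yp\,dt'\le C_1,\label{m3}\\
\rho\le\ve\quad\text{for }0\le y\le1-\ve.\label{m4}
\end{gather}
\end{lemma}

\begin{proof}
Take $\delta\le\theta$ so small that $\Theta(1-\delta)\ge\frac32-\frac\theta8$ and $(C_0+3)\delta^{1/(2N)}\le c_0/2$.

First, $m/p\ge S(t,1-\delta)\ge\frac32-\frac\theta4$, which gives the bound for $p/m$. The bound for $\omega$ follows from Lemma \ref{elliptic}. By \eqref{bdry}, $\Lambda\ge\frac13-\frac\theta2$, and so $p'/p\le-\theta/2$. Hence $p\le p(0)\le\ve$, and \eqref{bdry} gives the rest of \eqref{m1} and \eqref{m2}.

Next, \eqref{B} and \eqref{core} give
\begin{equation}\label{m5}
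m\le\big(\tfrac32+\eta\big)p+\delta^{\frac1{2N}}Y.
\end{equation}
By Lemma \ref{moment}, \eqref{m2} and $X\le m$,
\[
\Big(\frac Xp\Big)'+\frac Xp\le\frac{-c_0Y+(C_0+3)m}p\le-\frac{c_0}2\,\frac Yp+2(C_0+3).
\]
At $t=0$ we have $X/p\le m/p\le2$. Therefore $X/p$, and then $\int_{(t-1)_+}^tY/p$, are bounded by constants depending only on $N$. Since $(m/p)'\le3m/p$ and $m\le Y$, we have $m/p\le2e^3$ for $t\le1$, and $m/p\le e^3\int_{t-1}^tY/p$ for $t\ge1$. This proves \eqref{m3}. As $C_1$ is independent of $\delta$, we may decrease $\delta$ so that $C_1\delta^{1/(2N)}\le\theta/4$.

Finally, $m\le C_1p(0)$. By \eqref{moser2} and \eqref{adm}, $\rho\le(C_1+1)\ve^2\le\ve$ for $s\ge\ve$.
\end{proof}

\subsection{A uniform estimate near the boundary}

\begin{lemma}\label{taylor}
There are $K,y_1>0$ and $\eta\in(0,\theta/8]$ such that, for small $\kappa$, every $\kappa$-admissible solution satisfying \eqref{B} on $[0,t^*]$ obeys
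\[
\Big|S(t,y)-y-\frac{q(t)}6y^3\Big|\le Ky^4\qquad\forall\,t\in[0,t^*],\ y\in[0,y_1].
\]
\end{lemma}

\begin{proof}
We apply the maximum principle to $h=U_{yyy}$. Note that $|g|\le1$, $0<\omega\le1$, $0<\Lambda\le2$ and $p,\rho\le\ve$ for $y\le\frac12$.

\smallskip
{\it Step 1. A rough bound.} We claim that if $2\ve\le y_0\le\frac14$, then
\begin{equation}\label{rough}
|h(t,y_0)|\le C(\eta+\ve)\ve^{-4}\qquad\forall\,t\in[0,t^*].
\end{equation}
Use the variables $\xi=(y-y_0)/\ve\in(-1,1)$ and $\tau=t/\ve$. Put $\hat S=S-\Theta(y_0)$ and $\hat U=\hat S_\xi=\ve U$. By \eqref{B}, $|\hat S|\le\eta+C\ve$. By \eqref{adm}, $|\p_\xi^j\hat S|\le C\ve$ at $\tau=0$ for $1\le j\le5$. Equations \eqref{Ueq}--\eqref{geq} become
\begin{gather*}
\hat S_\tau=A\hat S_{\xi\xi}-g\hat S_\xi+O(\ve),\qquad\hat U_\tau=(A\hat U_\xi)_\xi-(g\hat U)_\xi+\ve\Lambda\hat U-\ve(p/\ve)^{k-1}\hat U^k,\\
g_\xi=\ve-\omega\hat U-\ve\sigma g^2/A,\qquad\omega_\xi=-\ve\sigma g\omega/A.
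\end{gather*}
We use the local $W^{2,1}_l$ estimate with $l>3$, up to the initial time \cite[Chapter IV]{LSU}. It shows that if $\phi_\tau-A\phi_{\xi\xi}+b_0\phi_\xi=f$ with $b_0$ bounded, then on a smaller $\xi$-interval
\[
\sup|\phi_\xi|\le C\big(\sup|\phi|+\sup|f|+\|\phi(0,\cdot)\|_{C^2}\big),
\]
where $C$ does not depend on the length of the time interval.

Taking $\phi=\hat S$ gives $|\hat U|\le C(\eta+\ve)$. Then take $\phi=\p_\xi^j\hat U$ for $j=0,1,2$ in turn, on shrinking intervals. At stage $j$, the $\xi$-derivatives of $g$ up to order $j+1$ are already bounded, and $f$ is a combination of $\hat U,\dots,\p_\xi^j\hat U$ with bounded coefficients. Thus $|\p_\xi^{j+1}\hat U|\le C(\eta+\ve)$. The case $j=2$ is \eqref{rough}.

\smallskip
{\it Step 2. The equation for $h$.} Differentiating \eqref{Ueq} three times gives
\begin{equation}\label{heq}
h_t=\ve Ah_{yy}-(g-4\ve A_y)h_y+\Gamma h+\mathcal R,
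\end{equation}
where
\begin{align*}
\Gamma={}&-4g_y+\omega U+\Lambda+6\ve A_{yy}-k\rho^{k-1},\\
\mathcal R={}&\ve\big(4\,\p_y^3A\,U_{yy}+\p_y^4A\,U_y\big)-6g_{yy}U_{yy}-4\,\p_y^3g\,U_y-(\p_y^4g+\omega h)U\\
&-3k(k-1)p\rho^{k-2}U_yU_{yy}-k(k-1)(k-2)p^2\rho^{k-3}U_y^3.
\end{align*}
By \eqref{geq} and \eqref{m1}, for $y\le\frac12$,
\begin{equation}\label{Gamma}
\Gamma\le-3+\frac{4p}m+5|U-1|+C\kappa\le-\frac15+5|U-1|+C\kappa.
\end{equation}

Give $\p_y^jU$ the weight $j+1$. By \eqref{geq} and induction, $\p_y^jg$ is a polynomial in $U,\dots,\p_y^{j-1}U$ with bounded coefficients, whose monomials have weight at most $j$. The only term of $\p_y^4g$ that contains $h$ is $-\omega h$. Hence, wherever $p^2|U_y|\le4$, $\mathcal R$ is a polynomial in $U,U_y,U_{yy}$ whose coefficients are bounded by $C$ and whose monomials have weight at most $5$.

\smallskip
{\it Step 3. A barrier.} Let
\[
K\ge\max\{K_0,6\},\qquad y_0=\min\Big\{\frac1K,\frac1{300}\Big\},\qquad\gamma=\frac{y_0}{16N^2},\qquad0<\eta_1\le1.
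\]
Below we fix $K$ and then $\eta_1$, both depending only on $N,k$. After that, $\eta$ and $\kappa$ are taken small. Put
\[
E(y)=\eta_1e^{\gamma(y-y_0)/\ve},\qquad\bar h(y)=K+\gamma^3\ve^{-4}E(y).
\]
We claim that $|h|<\bar h$ on $[0,t^*]\times[0,y_0]$. This holds at $t=0$ by \eqref{adm}, and at $y=0$ by \eqref{bdry}. It holds at $y=y_0$ by \eqref{rough}, once $\eta$ and $\kappa$ are small.

If the claim fails, there is a first time $t>0$ at which $|h|=\bar h$ at some point of $(0,y_0)$. At this time, integrating $|h|\le\bar h$ from $y=0$ and using $q\le\frac43$ gives
\[
|U_{yy}|\le3+\ve^{-3}E,\qquad|U_y|\le3y_0+\ve^{-2}E,\qquad|U-1|\le3y_0+\ve^{-1}E.
\]
In particular $p^2|U_y|\le4$. Insert these bounds into the monomials of $\mathcal R$ and expand. A term with exactly one factor $E$ is at most $C\ve^{-3}E$, and a term with more is at most $C\ve^{-5}E^2$. Together with \eqref{Gamma}, this gives
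\[
|\mathcal R|\le C_2\big(1+\ve^{-3}E+\ve^{-5}E^2\big),\qquad\Gamma\le-\tfrac1{10}+5\ve^{-1}E,
\]
where $C_2=C_2(N,k)$ is independent of $K$. We now fix $K\ge10(C_2+2)$. Since $A\le N^2$ and $A_y\le0$, \eqref{heq} implies that at the contact point
\begin{align}
0&\le\ve N^2\bar h''-g\bar h'+\Gamma\bar h+|\mathcal R|\nonumber\\
&\le-2+\ve^{-5}E\Big[\gamma^4(N^2\gamma-g)+(5K+C_2)\ve+(5+C_2)\eta_1\Big].\label{contact}
\end{align}
Fix $\eta_1$ with $(5+C_2)\eta_1\le\frac12N^2\gamma^5$.

If the contact point lies in $[y_0/2,y_0]$, then Lemma \ref{elliptic}, \eqref{B} and \eqref{m1} give
\[
g\ge y-\tfrac7{10}\big(\Theta(y)+\eta\big)-4\sigma\ge\frac y4\ge2N^2\gamma
\]
for small $\eta$ and $\kappa$. The bracket in \eqref{contact} is then negative for small $\kappa$. If the contact point lies in $(0,y_0/2]$, the bracket is bounded and $\ve^{-5}E\le\ve^{-5}e^{-\gamma y_0/(2\ve)}$, which tends to $0$ with $\ve$. In both cases \eqref{contact} is impossible.

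This proves the claim. Hence $|h|\le K+1$ on $[0,y_0/2]$, and Taylor's formula gives the lemma with $y_1=y_0/2$.
\end{proof}

\section{A Liouville theorem for the limit equation}

In this section we classify the limits of \eqref{scaled} as $\ve,\sigma\to0$. After removing the factor $e^{\alpha t}$, the functions $F$, $P$ and $M$ below correspond to $\int_0^y\rho$, $p$ and $m$.

\begin{proposition}\label{liouville}
Let $P,M:(-\infty,0]\to(0,\infty)$ and $F\in C((-\infty,0];L^1(0,1))$ satisfy the following conditions.
\begin{itemize}
\item[(a)] $M$ is nonincreasing, $P$ is locally Lipschitz, $P\le\frac7{10}M$, and $(1/P)'=1/P-1/M$ a.e.
\item[(b)] For each $t$, $F(t,\cdot)$ is nondecreasing and $0\le F\le M(t)$. For a.e. $t$, $F(t,1-)=M(t)$. In the sense of distributions,
\begin{equation}\label{burgers}
F_t+yF_y-\frac1{2M}(F^2)_y=0.
\end{equation}
\item[(c)] There are $K,y_1>0$ and numbers $Q(t)\in[\frac49,\frac43]$ such that $|F/P-y-\frac{Q(t)}6y^3|\le Ky^4$ for all $t\le0$ and $0<y<y_1$.
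\end{itemize}
Then $F(t,y)=P(t)\Theta(y)$ and $Q(t)=\frac89$ for all $t\le0$.
\end{proposition}

\begin{proof}
Let $\bar t\le0$, let $\bar y\in(0,1)$ be a point of continuity of $F(\bar t,\cdot)$, and put $\zeta=F(\bar t,\bar y)$. By (c) and monotonicity, $F/P\ge y/C$ on $(0,1)$ for some $C>0$. In particular $\zeta>0$.

\smallskip
{\it Step 1. Backward characteristics.} We show that there is $Z:(-\infty,\bar t]\to(0,1)$ with
\begin{equation}\label{char}
Z(\bar t)=\bar y,\qquad Z'=Z-\zeta/M,\qquad F(t,Z(t)\pm)=\zeta.
\end{equation}
The function $\tilde F(t,\xi)=F(t,e^t\xi)$ satisfies $\tilde F_t=\frac\beta2(\tilde F^2)_\xi$, where $\beta=e^{-t}/M$. By Filippov's existence theorem \cite{Fil}, the inclusion
\[
-\xi'(t)\in\beta(t)\big[\tilde F(t,\xi(t)-),\tilde F(t,\xi(t)+)\big],\qquad\xi(\bar t)=e^{-\bar t}\bar y,
\]
has a locally Lipschitz backward solution as long as $Z=e^t\xi$ stays in $(0,1)$. For $z$ near $0$, the function $\hat F(t,z)=\tilde F(t,\xi(t)+z)$ satisfies
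\[
\hat F_t=\frac1{2\beta}\,\p_z\big(\xi'+\beta\hat F\big)^2.
\]
Now $\xi'+\beta\hat F$ is nondecreasing in $z$, nonnegative for $z>0$, and nonpositive for $z<0$. Hence $\hat F_t\ge0$ for $z>0$ and $\hat F_t\le0$ for $z<0$. Averaging over short intervals on either side of $z=0$, we see that $\hat F(t,0+)$ is nondecreasing in $t$ and $\hat F(t,0-)$ is nonincreasing. For $t<\bar t$ this gives
\[
\hat F(t,0+)\le\zeta\le\hat F(t,0-)\le\hat F(t,0+).
\]
So \eqref{char} holds while $Z\in(0,1)$.

Since $\zeta\le M$, we have $(1-Z)'\le1-Z$, and thus $1-Z(t)\ge(1-\bar y)e^{t-\bar t}$. By (c) and $\zeta>0$, $Z$ cannot approach $0$ at a finite time. Hence $Z$ exists for all $t\le\bar t$.

\smallskip
{\it Step 2. A cubic relation.} Let $\phi(t)=\zeta/P(t)$. By (a) and \eqref{char}, $(\phi-Z)'=\phi-Z$, so $e^{-t}(\phi-Z)$ is constant. Also $(1/P)'\ge\frac3{10}(1/P)$, so $1/P(t)\le e^{3t/10}/P(0)$. It follows that $Z\le C\phi\to0$ as $t\to-\infty$. By (c),
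\[
\phi-Z=\tfrac16Q\phi^3+O(\phi^4)\qquad\text{as }t\to-\infty.
\]
Therefore
\[
\frac{e^{-\bar t}(\phi(\bar t)-\bar y)}{\zeta^3}=\frac{Q(t)e^{-t}}{6P(t)^3}+O\big(\zeta e^{-t}P(t)^{-4}\big).
\]
The error is $O(e^{t/5})$. So $D=\lim_{t\to-\infty}Qe^{-t}/(6P^3)$ exists and equals the left side. This number does not depend on $(\bar t,\bar y)$. Putting $\Phi=F/P$ and $\tau(t)=De^tP(t)^3$, we conclude that
\begin{equation}\label{cubic}
\Phi(t,y)-\tau(t)\Phi(t,y)^3=y
\end{equation}
for every $t\le0$ and every point of continuity $y$. Comparison with (c) gives $\tau=Q/6\ge\frac2{27}$.

\smallskip
{\it Step 3. The coefficient.} On $[0,\infty)$, the function $\Phi\mapsto\Phi-\tau\Phi^3$ increases to its maximum $2/\sqrt{27\tau}$ and then decreases. Since \eqref{cubic} holds for $y$ arbitrarily close to $1$, we have $\tau\le\frac4{27}$. Since $\Phi$ is nondecreasing in $y$, it lies on the increasing branch. By (b), for a.e. $t$,
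\[
M/P=\Sigma(\tau),
\]
where $\Sigma(\tau)$ is the smallest positive root of $\Sigma-\tau\Sigma^3=1$. This root is strictly increasing in $\tau$, and $\Sigma(\frac4{27})=\frac32$. By (a),
\[
\frac{\tau'}\tau=1+\frac{3P'}P=\frac3{\Sigma(\tau)}-2\ge0.
\]
If $\tau(t_0)<\frac4{27}$, then $\tau'/\tau\ge3/\Sigma(\tau(t_0))-2>0$ for a.e. $t<t_0$. This would force $\tau\to0$ as $t\to-\infty$, contradicting $\tau\ge\frac2{27}$. Hence $\tau\equiv\frac4{27}$, and \eqref{Theta2} finishes the proof.
\end{proof}

\section{Proofs of Theorems \ref{thm1} and \ref{thm2}}

In this section, $\delta$ and $\eta$ are as in Lemmas \ref{mass} and \ref{taylor}.

\subsection{Extinction and proof of Theorem \ref{thm1}}

We first show that admissible solutions never leave the neighborhood \eqref{B} of the profile.

\begin{proposition}\label{trap}
There is $\kappa=\kappa(N,k,\theta)>0$ such that every $\kappa$-admissible solution satisfies \eqref{B} for all $t\ge0$.
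\end{proposition}

\begin{proof}
The solutions are global by Proposition \ref{global}. For small $\kappa$, both inequalities in \eqref{B} are strict at $t=0$. Suppose the assertion is false. Then there are $\kappa_j\to0$, $\kappa_j$-admissible solutions with parameters $\ve_j,\sigma_j,\alpha_j$, and $t_j>0$, such that \eqref{B} holds on $[0,t_j]$ and one of its inequalities is an equality at $t_j$.

For $-t_j\le t\le0$, put
\[
P_j(t)=e^{-\alpha_jt}\frac{p_j(t_j+t)}{p_j(t_j)},\qquad F_j(t,y)=P_j(t)S_j(t_j+t,y),\qquad Q_j(t)=q_j(t_j+t).
\]
For $t<-t_j$, put
\[
P_j(t)=e^{-(t+t_j)/3}P_j(-t_j),\qquad F_j(t,y)=P_j(t)S_j(0,y),\qquad Q_j(t)=q_j(0).
\]
Let $M_j(t)=F_j(t,1)$. It is nonincreasing because $m_j'\le\alpha_jm_j$. By Lemma \ref{mass} and \eqref{adm},
\begin{equation}\label{Pj}
P_j(0)=1,\qquad\tfrac{10}7P_j\le M_j\le C_1P_j,\qquad\frac{P_j'}{P_j}=-1+\frac{P_j}{M_j}+O(\kappa_j).
\end{equation}
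So $P_j$, $1/P_j$, $M_j$ and $F_j$ are bounded on bounded time intervals, uniformly in $j$.

For $t>-t_j$, \eqref{Seq} gives
\[
\p_tF_j+y\p_yF_j-\frac{\p_y(F_j^2)}{2M_j}=\ve_jA\p_y^2F_j-\Big(g_j-y+\frac{F_j}{M_j}\Big)\p_yF_j-\int_0^y\rho_j^{k-1}\p_yF_j,
\]
with $g_j,\rho_j$ evaluated at time $t_j+t$. Test the right side with a function in $C_c^\infty(0,1)$. Since $\p_yF_j\ge0$, Lemma \ref{elliptic} and \eqref{m4} show that the result tends to $0$ locally uniformly in $t$. For $t<-t_j$ the left side tends to $0$ in the same sense, by \eqref{Theta2} and $|S_j(0,\cdot)-\Theta|\le\kappa_j$ on $[0,1]$.

In particular, the integrals of $F_j$ against a fixed test function are locally Lipschitz in $t$, uniformly in $j$. A bounded set of monotone functions is precompact in $L^1(0,1)$. By the theorems of Arzel\`a-Ascoli and Helly, along a subsequence,
\[
F_j\to F\ \text{ in }C_{\rm loc}((-\infty,0];L^1(0,1)),\qquad P_j\to P\ \text{ locally uniformly},\qquad M_j\to M\ \text{ pointwise}.
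\]

We check the hypotheses of Proposition \ref{liouville}. The limit solves \eqref{burgers}, and \eqref{Pj} gives (a). For each $t$, Lemma \ref{taylor} gives (c) with $Q(t)$ any limit point of $Q_j(t)$. Since (c) determines $Q(t)$, in fact $Q_j(t)\to Q(t)$.

It remains to show that $F(t,1-)=M(t)$ for a.e. $t$. Let $L>0$. We use \eqref{core} and \eqref{m3} for $t>-t_j$, and \eqref{adm} for $t<-t_j$. They give
\[
0\le\int_{-L}^0\big(M_j(t)-F_j(t,y)\big)dt\le C(L)\Big((1-y)^{\frac1{2N}}+\tfrac32-\Theta(y)+\kappa_j\Big).
\]
Letting $j\to\infty$ and then $y\to1$ proves the required identity.

By Proposition \ref{liouville}, $q_j(t_j)\to\frac89$ and $S_j(t_j,\cdot)\to\Theta$ in $L^1(0,1)$. The functions $S_j(t_j,\cdot)$ are nondecreasing and vanish at $0$, and $\Theta$ is continuous. So the convergence is uniform on $[0,1-\delta]$. Both inequalities in \eqref{B} are therefore strict at $t_j$ for large $j$, which is a contradiction.
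\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Take $\kappa$ small enough for Proposition \ref{trap} and Lemma \ref{mass}, and such that $C\kappa\le\theta/8$ in \eqref{m1}. Fix $d$ with $\|U_d-\Theta'\|_{L^1}<\kappa$. Then choose $\kappa_*\le\kappa$ with $\max_{[0,1/2]}|U_d''''|<1/\kappa_*$. Assumption {\bf (H)} says that $\ve,\sigma\le\kappa_*$ and $\alpha\le\frac13-\theta$.

Let $\mathcal O$ be the set of positive $u_0\in C^0_{\rm rad}(\bar\Omega)$ whose solutions satisfy \eqref{adm} at some positive time. The inequalities in \eqref{adm} are strict, so $\mathcal O$ is open by continuous dependence.

To see that $\mathcal O$ is not empty, let $u_0(x)=\epsilon\,U_d(1-|x|^N/R^N)$ with $\epsilon>0$ small. This function is smooth and positive, and it satisfies \eqref{adm}. By \eqref{Ud} and the computation leading to \eqref{bdry}, both $u_0$ and the right side of the first equation of \eqref{one} at $t=0$ have zero normal derivative. These compatibility conditions give $u\in C([0,\infty);C^4(\bar\Omega))$ by Schauder theory \cite{LSU}. So \eqref{adm} also holds for small $t>0$, and $u_0\in\mathcal O$.

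Now let $u_0\in\mathcal O$. A shift of time only changes the constants in the assertions, so we may assume that the solution is $\kappa$-admissible. Then \eqref{B} and \eqref{m1}--\eqref{m3} hold for all $t\ge0$, and \eqref{B} gives \eqref{profile}. By \eqref{m5}, $p/m\ge\frac23-\eta-\delta^{1/(2N)}Y/p$. Hence
\[
\frac13-\frac\theta2\le\Lambda\le\frac13+\frac\theta4+\delta^{\frac1{2N}}\frac Yp.
\]
By \eqref{m3} and $C_1\delta^{1/(2N)}\le\theta/4$,
\[
\Big(\frac13-\frac\theta2\Big)t\le\int_0^t\Lambda\le\Big(\frac13+\frac\theta2\Big)t+\frac\theta4.
\]
Since $p(t)=p(0)\exp(\alpha t-\int_0^t\Lambda)$ and $p\le m\le C_1p$, this gives \eqref{rate} in the original variables. Finally, \eqref{pointwise} follows from \eqref{moser2} and the bound $W\le2m/s$ in Lemma \ref{elliptic}.
\end{proof}

\subsection{Infinite-time blow-up and proof of Theorem \ref{thm2}}

\begin{proof}[Proof of Theorem \ref{thm2}]
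Again we may assume that the solution is $\kappa$-admissible, and we use the rescaled time. Constants may now depend on all parameters. Choose $L$ with $C_1e^{-\theta L/2}\le\frac12$. By \eqref{m2} and \eqref{m3}, $m(t+L)\le p(t)/2$, whereas $m(t)\ge p(t)$. Thus
\[
\frac{p(t)}2\le\int_t^{t+L}\!\!\int_0^1\rho^k.
\]
Let $t>1/\ve$, and let $\bar\rho(t)$ be the maximum of $\rho$ over $[t,t+L]\times[0,1]$. On this set, \eqref{moser2}, \eqref{m2} and \eqref{m3} give $\rho\le Cp(t)/s$. Split the inner integral at $s=s_0$. By \eqref{core} and \eqref{m3},
\[
\frac{p(t)}2\le C\bar\rho(t)^{k-1}s_0^{\frac1{2N}}p(t)+C\Big(\frac{p(t)}{s_0}\Big)^{k-1}p(t).
\]
Take $s_0=C'p(t)$, with $C'$ so large that the last term is at most $p(t)/4$. Then $\bar\rho(t)^{k-1}\ge C^{-1}p(t)^{-1/(2N)}$. Since $p(t)\le p(0)e^{-\theta t/2}$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
For the first assertion take $v\equiv0$. For the second, let $\ell=(b_1-c_2)/(b_2-c_1)>0$, so that $b_1+c_1\ell=c_2+b_2\ell$. Let $(u,w)$ solve \eqref{one} with $k=2$, $b=b_1+c_1\ell$, and $\nu$ replaced by $\nu+\lambda\ell$. Then $(u,\ell u,w)$ solves \eqref{two}, and Theorems \ref{thm1} and \ref{thm2} apply.
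\end{proof}

\section{Persistence in dimensions one and two and proof of Theorem \ref{thm3}}

In this section $N\le2$, $(u,v,w)$ solves \eqref{two}, and constants are independent of the solution unless indicated. The sum $f=u+v$ satisfies
\begin{equation}\label{feq}
f_t=\Delta f-\nabla\cdot(\tilde\chi f\nabla\ln w)+f(\tilde a-\tilde bf),
\end{equation}
where
\[
\tilde\chi=\frac{\chi_1u+\chi_2v}f,\qquad\tilde a=\frac{a_1u+a_2v}f,\qquad\tilde b=\frac{b_1u^2+(c_1+c_2)uv+b_2v^2}{f^2}.
\]
These three functions lie between two positive constants $c_-$ and $c_+$. For $t>0$ put
\[
m=\int_\Omega f,\qquad\phi=\frac fm,\qquad\mathcal E=\int_\Omega\phi\ln\phi,\qquad I=\int_\Omega\frac{|\nabla\phi|^2}\phi,\qquad J=\int_\Omega\phi^2.
\]
Jensen's inequality and the embedding $W^{1,1}(\Omega)\subset L^2(\Omega)$ give
\begin{equation}\label{EJ}
-\ln|\Omega|\le\mathcal E\le\ln J,\qquad J\le C(I+1).
\end{equation}

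\begin{lemma}\label{planar}
For every $\epsilon>0$ there is $C_\epsilon$ such that $\int_\Omega\phi|\nabla\ln w|^2\le\epsilon I+C_\epsilon$.
\end{lemma}

\begin{proof}
If $N=1$, then $z=w_x/w$ satisfies $z_x\le\mu-z^2$ and vanishes at both endpoints. Hence $|z|\le\sqrt\mu$.

Let $N=2$, $\hat w=w/m$, and $0<d<\frac18$. Cover $\bar\Omega$ by discs $B(x_j,d)$, with $x_j\in\bar\Omega$, such that the discs $B(x_j,3d)$ have overlap bounded independently of $d$. Put
\[
D_j^i=\Omega\cap B(x_j,id),\qquad m_j=\int_{D_j^3}\phi\le1,\qquad I_j=\int_{D_j^3}\frac{|\nabla\phi|^2}\phi.
\]
By Lemma \ref{linear}(1), for $x\in D_j^1$,
\[
\hat w(x)\ge C^{-1}\Big(1+m_j\ln\frac1{4d}\Big),\qquad|\nabla\hat w(x)|\le C\int_{D_j^2}\frac{\phi(x')}{|x-x'|}dx'+\frac Cd.
\]
The embedding $W^{1,1}(\Omega)\subset L^2(\Omega)$, applied to $\phi$ times a cutoff, gives $\int_{D_j^2}\phi^2\le Cm_j(I_j+d^{-2}m_j)$. By the Hardy-Littlewood-Sobolev inequality from $L^{4/3}$ to $L^4$ and the bound $\|\phi\|_{L^{4/3}}^2\le\|\phi\|_{L^1}\|\phi\|_{L^2}$,
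\[
\int_{D_j^1}\phi|\nabla\hat w|^2\le Cm_j\int_{D_j^2}\phi^2+Cd^{-2}m_j\le Cm_j^2I_j+Cd^{-2}m_j.
\]
Using the lower bound for $\hat w$ and summing over $j$, we get
\[
\int_\Omega\phi|\nabla\ln w|^2\le C\Big(\ln\frac1{4d}\Big)^{-2}I+Cd^{-2}.
\]
It remains to choose $d$ small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
First, $m'\le c_+m-c_-m^2/|\Omega|$. So $m$ is bounded, and for a global solution it is eventually bounded by a constant independent of the data.

Next, by \eqref{feq},
\[
\mathcal E'=-I+\int_\Omega\tilde\chi\nabla\phi\cdot\nabla\ln w+\int_\Omega\tilde a\phi(\ln\phi-\mathcal E)+m\int_\Omega\tilde b\phi^2(\mathcal E-\ln\phi).
\]
The second term is at most $\frac12I+C$ by Lemma \ref{planar}. The third is at most $2c_+\int_\Omega\phi|\ln\phi|\le\frac14I+C$ by \eqref{EJ}. For the last we use $\phi^2\ln(e^{\mathcal E}/\phi)\le\phi e^{\mathcal E}\le\phi J$. Thus, for some $c_3,C_3>0$,
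\[
\mathcal E'\le-2c_3J+C_3mJ+C.
\]
We also have
\[
(\ln m)'\le c_+-c_-mJ,\qquad(1/m)'\le-c_-/m+c_+J.
\]
Therefore the functional
\[
\mathcal F=\mathcal E+\frac{C_3}{c_-}\ln m+\frac{c_3}{c_+m}
\]
satisfies
\[
\mathcal F'\le-c_3J-\frac{c_3c_-}{c_+m}+C,\qquad\mathcal F\ge\frac{c_3}{2c_+m}-C.
\]
By \eqref{EJ}, there is $\gamma>0$ such that $\mathcal F'+\gamma\mathcal F+\gamma J\le C(\bar m)$ whenever $m\le\bar m$. Fix $t_0\in(0,T_{\max})$. It follows that $1/m$, and the integrals of $\|f\|_{L^2}^2$ over time intervals of length at most one, are bounded on $[t_0,T_{\max})$. So is $1/w$, since $w\ge m/C$.

The Gagliardo-Nirenberg inequality and elliptic regularity give $\|f\|_{L^4}^2\le C\|f\|_{H^1}\|f\|_{L^2}$ and $\|\nabla w\|_{L^4}^2\le C\|f\|_{L^{4/3}}^2\le Cm\|f\|_{L^2}$. Testing \eqref{feq} with $f$, we obtain
\[
\frac d{dt}\ln\big(1+\|f\|_{L^2}^2\big)\le C'\big(1+\|f\|_{L^2}^2\big),
\]
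where $C'$ depends on the bounds for $m$ and $1/m$. Together with the integral bound above, this shows that $\|f\|_{L^2}$ is bounded. Then $\nabla w/w$ is bounded in $L^6$, and $f$ is bounded by Lemma \ref{linear}(2). By Proposition \ref{local}, $T_{\max}=\infty$.

The differential inequalities for $m$ and $\mathcal F$ show that, for large $t$, all these bounds hold with constants independent of the data. For such $t$, both $\nabla w/w$ and $\tilde a-\tilde bf$ are bounded by constants independent of the data. The last part of Lemma \ref{linear}(2) then gives $\inf_\Omega f(t+1)\ge m(t)/C\ge m^*$.
\end{proof}

\section{Appendix: Proof of Proposition \ref{global}}

We use the original variables and only Lemmas \ref{linear}--\ref{moser}. Suppose that $T=T_{\max}<\infty$. Constants may depend on the solution.

Since $\Delta\ln w\le\mu$, we have $u_t\ge\Delta u-\chi\nabla\ln w\cdot\nabla u-\chi\mu u-bu^k$. Comparison with an ODE shows that $u$ has a positive lower bound on $[0,T)\times\bar\Omega$. Hence $w\ge w_*>0$ there. Put
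\[
\M(t,r)=\int_0^ru(t,\xi)\xi^{N-1}d\xi,\qquad\mathcal L=\p_r^2-\frac{N-1}r\p_r.
\]
The function $\M$ is bounded. By \eqref{one} and Jensen's inequality,
\begin{equation}\label{Meq}
\M_t\le\mathcal L\M+\chi V\M_r+a\M-br^{-N(k-1)}\M^k,\qquad V\le\frac{\nu\M}{r^{N-1}w}.
\end{equation}
It suffices to prove that
\begin{equation}\label{goal}
\M\le Cr^{N-1}\qquad\text{for small $r$ and $t$ close to $T$.}
\end{equation}
Indeed, $V$ is then bounded, so $u$ is bounded by Lemma \ref{linear}(2), contradicting Proposition \ref{local}. In the comparisons below we argue at a first contact point. Such a point has $r>0$, because $\M=O(r^N)$ locally uniformly in $t<T$.

Let $\beta=N-\frac2{k-1}$. Then $\mathcal Lr^\beta\le0$. By Lemma \ref{Vlemma}, the right side of the first inequality in \eqref{Meq}, evaluated on $Kr^\beta$, is at most $(CK-bK^k)r^{\beta-2}$. Therefore $\M\le Kr^\beta$ for large $K$. If $k\ge3$, this proves \eqref{goal}.

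From now on let $k=2$. Using Lemma \ref{moser}, we have
\begin{equation}\label{critical}
\M\le Kr^{N-2},\qquad u\le Cr^{-2}.
\end{equation}
Let $C_4=\chi\nu(N-1)/w_*$, and define $\epsilon>0$ by $3\epsilon C_4(C_4/b)^{(N-2)/2}=\frac12$. We distinguish two cases.

\smallskip
{\it Case 1. There are arbitrarily small $d>0$ such that $\M(t,d)\le\epsilon d^{N-2}$ for all $t\in[T-2d^2,T)$.}

Take such a $d$ with $4ad^2<1$. For $r\le d$ and $T-2d^2\le t<T$, put
\[
\ell^2=r^2+(T-d^2-t)_+,\qquad\bar\M=2\epsilon\,\ell^{N-1}/d.
\]
Then $\bar\M>\M$ at $t=T-2d^2$ and at $r=d$. With left derivatives in $t$,
\[
\mathcal L\bar\M\le-(N-1)\frac{\bar\M}{\ell^2},\qquad\bar\M_t\ge-\frac{N-1}2\,\frac{\bar\M}{\ell^2},\qquad a\bar\M<\frac{\bar\M}{2\ell^2}.
\]
Hence $\bar\M_t-\mathcal L\bar\M-a\bar\M>\bar\M/(2\ell^2)$. At a contact point,
\[
\chi V\bar\M_r\le C_4\bar\M^2r^{2-N}\ell^{-2}.
\]
If $C_4r^2\le b\ell^2$, this is at most $br^{-N}\bar\M^2$. Otherwise it is at most $\bar\M/(2\ell^2)$, since $\bar\M\le3\epsilon\ell^{N-2}$. Both possibilities contradict \eqref{Meq}. So $\M\le\bar\M$, which gives \eqref{goal} for $t\ge T-d^2$.

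\smallskip
{\it Case 2. For every small $d>0$ there is $t_d\in[T-2d^2,T)$ with $\M(t_d,d)>\epsilon d^{N-2}$.}

Choose $\vartheta\in(0,1)$ with $K\vartheta^{N-2}\le\epsilon/2$. By \eqref{critical},
\[
\M(t_d,d)-\M(t_d,\vartheta d)\ge\tfrac\epsilon2d^{N-2}.
\]
Let $\varphi_1>0$ be a first Dirichlet eigenfunction of $-\Delta$ on $\mathcal A=\{\vartheta/2<|x|<2\}$, extended by zero. Put $\psi(x)=\varphi_1(x/d)^2\in C^{1,1}$. By Lemma \ref{Vlemma} and \eqref{critical}, on $d\mathcal A$,
\[
\Delta\psi+\chi\nabla\ln w\cdot\nabla\psi-bu\psi\ge d^{-2}\big(2|\nabla\varphi_1|^2-C\varphi_1|\nabla\varphi_1|-C\varphi_1^2\big)(x/d)\ge-Cd^{-2}\psi.
\]
Thus $\frac{\rm d}{{\rm d}t}\int_\Omega u\psi\ge-Cd^{-2}\int_\Omega u\psi$. Since $T-t_d\le2d^2$, it follows that
\[
\int_{d\mathcal A}u(t,\cdot)\ge C^{-1}d^{N-2}\qquad\forall\,t\in[t_d,T),
\]
with $C$ independent of $d$.

Choose $d_1>d_2>\cdots$ so that the annuli $d_i\mathcal A$ are disjoint. By Lemma \ref{linear}(1), $w(t,x)\ge j/C$ for $|x|\le d_j$ and $\max_{i\le j}t_{d_i}\le t<T$. Hence $w\to\infty$ as $(t,x)\to(T,0)$. By \eqref{Meq} and \eqref{critical}, there are $r_0>0$ and $t_0<T$ such that $ar_0^2<1$ and $\chi V\le\frac1{2r}$ on $[t_0,T)\times(0,r_0]$. On this set,
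\[
(\mathcal L+\chi V\p_r+a)r^{N-1}\le\Big(-\frac{N-1}2+ar^2\Big)r^{N-3}<0.
\]
Comparison with a large multiple of $r^{N-1}$ gives \eqref{goal}. This completes the proof. \qed

\end{document}
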